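\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Large Hamiltonian torus actions with second Betti number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a torus of dimension $r$ act effectively, in a Hamiltonian way, on a closed symplectic $2n$-manifold with $b_2=1$. We obtain three results.
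\begin{itemize}
\item If $r>n/2+1$, the manifold has the homotopy type, the equivariant cohomology and the Chern classes of complex projective space.
\item If $r=n/2+1$, the only other possibilities for the equivariant cohomology and the Chern classes are those of a quadric and of a Grassmannian of lines.
\item Over the real numbers, the first result extends to symplectic orbifolds, with weighted projective spaces as models.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

In 1988, T.~Delzant \cite{Del} showed that a closed symplectic $2n$-manifold with an effective Hamiltonian action of an $n$-dimensional torus is a toric variety. If moreover $b_2=1$, it is the complex projective space $\PP^n$. For a torus of dimension $r<n$, the number $n-r$ is called the complexity of the action. Already in complexity one, S.~Tolman \cite{Tol98} found actions with no invariant K\"ahler structure. So results on algebraic torus actions do not pass automatically to symplectic geometry.

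The case $b_2=1$ is a natural test. In real dimension six, it was settled by S.~Tolman \cite{Tol10} and D.~McDuff \cite{McD}. In higher dimensions, one usually assumes that all the even Betti numbers are those of $\PP^n$, as in the symplectic Petrie problem of \cite{Tol10}, or that the complexity is one, as in \cite{KT}, \cite{SS} and \cite{CSS}.

More is known for algebraic varieties. A.~Liendo and H.~S\"u\ss\ \cite{LS} proved that the only smooth non-toric examples of Picard number one and complexity one are the quadrics of dimensions three and four. Very recently, M.~Ghirlanda and J.~Hausen \cite{GH} treated every complexity. They showed that a smooth complete variety of Picard number one other than $\PP^n$ satisfies $r\leq n/2+1$, with equality only for the quadrics $Q^{2m}$ and the Grassmannians $\Gr(2,m+2)$. The same threshold appears in the theorem of B.~Wilking \cite{Wil} on positively curved manifolds.

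Our aim is to establish this bound, and to determine the case of equality, in symplectic geometry. We assume no complex structure, nothing about the fixed set and nothing about the other Betti numbers. All manifolds and orbifolds below are closed and connected. The following statements are proved in Section \ref{sec:proofs}.

\begin{thm}[Rank bound]\label{thm:main}
Let $M$ be a symplectic manifold of real dimension $2n$ with $b_2(M)=1$, endowed with an effective Hamiltonian action of a torus $T$ of dimension $r>n/2+1$. Then $M$ is homotopy equivalent to $\PP^n$. Moreover, for some linear action of $T$ on $\PP^n$, there is an isomorphism of $H^*(BT,\ZZ)$-algebras
\[
H^*_T(M,\ZZ)\simeq H^*_T(\PP^n,\ZZ)
\]
which preserves the equivariant Chern classes.
\end{thm}

Thus, in complexity $k$, a manifold with $b_2=1$ which is not a homotopy projective space satisfies $n\leq 2k+2$. We know of no earlier bound of this kind for symplectic manifolds. It is sharp for every $k\geq1$.

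\begin{thm}[Case of equality]\label{thm:equality}
Keep the hypotheses of Theorem \ref{thm:main}, but suppose that $n=2m$ and $r=m+1$. Then either the conclusion of Theorem \ref{thm:main} holds, or $m\geq2$ and $M$ has the same fixed points, weights, integral equivariant cohomology ring and equivariant Chern classes as $Q^{2m}$ or $\Gr(2,m+2)$, with the action of a maximal torus of automorphisms.
\end{thm}

For orbifolds, we find the cohomology and the Chern classes of a weighted projective space $\PP(w_0,\ldots,w_n)$. This case is not covered by the two theorems of \cite{GH} quoted above, even for K\"ahler orbifolds.

\begin{thm}[Orbifolds]\label{thm:orbifold}
Let $M$ be a symplectic orbifold of real dimension $2n$ with $b_2(M)=1$, endowed with an effective Hamiltonian action of a torus $T$ of dimension $r>n/2+1$. Then there are $z\in H^2_T(M,\RR)$, positive integers $w_0,\ldots,w_n$ and $\chi_0,\ldots,\chi_n\in\ft^*$ such that
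\[
H^*_T(M,\RR)=\Sym(\ft^*)[z]\Big/\prod_{i=0}^n(w_iz+\chi_i),\qquad c^T(TM)=\prod_{i=0}^n(1+w_iz+\chi_i).
\]
In particular, $M$ has the Betti numbers of $\PP^n$.
\end{thm}

\begin{cor}\label{cor:contact}
Let $Y$ be a $(2n+1)$-manifold with $b_2(Y)=0$. Suppose that a torus of dimension greater than $n/2+2$ acts effectively on $Y$ and preserves a contact form whose Reeb field lies in its Lie algebra. Then $Y$ is a rational homology sphere.
\end{cor}

Let us stress that these results concern topological invariants. We do not prove that $M$ is diffeomorphic or symplectomorphic to its model. When $M$ is a K\"ahler manifold, Theorem \ref{thm:main} and the criterion of Kobayashi and Ochiai \cite{KO} give back the bound of \cite{GH} for projective varieties.

The proof is an induction on the facets of the moment polytope. Over a facet, the tangent bundle has the Chern classes of a sum of line bundles. The main step shows that this identity cannot fail at a first critical level above the facet: the error would be an exponential sum with too few terms to be divisible by the negative weights.

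Here is the plan. Section \ref{sec:recalls} collects the standard facts that we use. In Section \ref{sec:normal}, we determine the possible normal bundles of a facet. There are two types, which are studied in Sections \ref{sec:split} and \ref{sec:euler}. Section \ref{sec:proofs} assembles the proofs. Two elementary lemmas on exponential sums are placed in an appendix.

\section{Background on Hamiltonian spaces}\label{sec:recalls}

Let $T$ be a compact torus with Lie algebra $\ft$, and put $S:=\Sym(\ft^*)$. A \emph{Hamiltonian space} is a symplectic orbifold $(M,\omega)$ with an action of $T$ and a moment map $\mu:M\to\ft^*$. From now on, dimensions of symplectic spaces and ranks of bundles are complex ones, and $n:=\dim M$. Cohomology has real coefficients unless we say otherwise.

\subsection{The moment polytope}

We refer to \cite{Ati} and \cite{GS} for manifolds, and to \cite{LT} for orbifolds. The image $P:=\mu(M)$ is a convex polytope. We call $r:=\dim P$ the \emph{rank} of $M$. We have $r\leq n$, and $T$ acts through an effective quotient of dimension $r$. We may replace $T$ by this quotient and translate $\mu$ whenever it is convenient.

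Signs are chosen so that the weights at a fixed point $p$ generate the tangent cone of $P$ at $\mu(p)$. The preimage of a face of $P$ is a Hamiltonian space. Its weights at a fixed point are the weights of $M$ which are parallel to the face. The preimage of a facet of $P$ is called a \emph{facet} of $M$.

Let $x\in H^2_T(M)$ be the equivariant extension of $[\omega]$ whose restriction to each fixed point $p$ is $x(p)=-\mu(p)$.

\subsection{Morse theory}

Let $\xi\in\ft$ generate a circle. The function $\langle\mu,\xi\rangle$ is Morse--Bott. A critical component $C$ is a Hamiltonian space, so it contains fixed points of $T$. Denote by $\lambda(C)$ the rank of its negative normal bundle $\nu^-_C$. Only the minimum has $\lambda=0$.

\begin{thm}[{\cite[Sections 4 and 5]{Kir}}, see also \cite{TW}]\label{thm:kirwan}
\leavevmode
\begin{enumerate}
\item We have $b_k(M)=\sum_Cb_{k-2\lambda(C)}(C)$.
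\item The $S$-module $H^*_T(M)$ is free, its quotient by $\ft^*$ is $H^*(M)$, and it injects in $H^*_T(M^T)$.
\item If a class in $H^*_T(M)$ vanishes on all the critical components strictly below $C$, then its restriction to $C$ is a multiple of the equivariant Euler class of $\nu_C^-$.
\end{enumerate}
\end{thm}

The proof of these statements uses only Morse theory, the Thom isomorphism and the fact that the Euler class of $\nu_C^-$ is not a zero divisor. With real coefficients it applies to orbifolds, whose Morse theory is developed in \cite{LT}.

\begin{notation}\label{not:facet}
In the sequel, we suppose that $b_2(M)=1$ and $r\geq2$. So
\[
\Lambda:=H^2_T(M)=\RR x\oplus\ft^*.
\]
If $M$ is a manifold, we rescale $\omega$ so that $[\omega]$ generates the image of $H^2(M,\ZZ)$. Given a facet $F$, we denote by $j$ its dimension, by $N$ its normal bundle and by $c:=n-j$ its codimension. Note that $j\geq r-1$. We choose a generator $\xi$ of a circle such that $F$ is the minimum of $\langle\mu,\xi\rangle$. The \emph{height} of $v\in\ft^*$ is $y(v):=\langle v,\xi\rangle$. The weights of $N$ have positive height.
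\end{notation}

\begin{lem}\label{lem:facet}
We have $b_2(F)=1$, and $\lambda(C)\geq2$ for every critical component $C\neq F$. If $M$ is a manifold, then $[\omega]|_F$ generates the image of $H^2(F,\ZZ)$.
\end{lem}

\begin{proof}
As $F$ is symplectic of positive dimension, $b_2(F)\geq1$. By Theorem \ref{thm:kirwan}, we have $1=b_2(F)+\#\{C\mid\lambda(C)=1\}$. For a manifold, it follows that the pair $(M,F)$ is $3$-connected.
\end{proof}

Hence a facet satisfies the same hypothesis and normalization as $M$, and $H^2_T(F)=\Lambda$.

\subsection{Linear spaces}

\begin{defi}
The space $M$ is \emph{linear} if there are classes $\eps_i=d_i(x+a_i)$, with $d_i>0$ and $a_i\in\ft^*$ for $0\leq i\leq n$, such that
\[
H^*_T(M)=S[x]/(\eps_0\cdots\eps_n)\quad\mbox{and}\quad c^T(TM)=\prod_{i=0}^n(1+\eps_i).
\]
It is \emph{standard} if moreover $M$ is a simply connected manifold, $H^*(M,\ZZ)=\ZZ[\omega]/(\omega^{n+1})$ and all the $d_i$ are equal to $1$.
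\end{defi}

\begin{rem}\label{rem:linear}
\leavevmode
\begin{enumerate}
\item If $M$ has the Betti numbers of $\PP^n$, then $1,x,\ldots,x^n$ is a basis of $H^*_T(M)$ over $S$. So any relation $\prod_{i=0}^n(x+a_i)=0$ gives a presentation of $H^*_T(M)$. By restriction to $M^T$, the $a_i$ are then exactly the values of $\mu$ at the fixed points.
\item If $M$ is linear, the vectors $\eps_i(p)=d_i(a_i-\mu(p))$ are the weights at the fixed point $p$, together with one extra zero.
\item A class in $\Lambda$ is determined by its restrictions to two fixed points with different moments. If these restrictions are rational vectors, it is a rational class.
\end{enumerate}
\end{rem}

\section{The normal bundle of a facet}\label{sec:normal}

We first dispose of the facets of codimension one. Then we describe the normal bundle of a linear facet of codimension at most $r-1$.

\subsection{Facets of codimension one}

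In this case the circle has only two fixed components. Such actions on manifolds are studied in \cite{Del} and \cite{HH}.

\begin{prop}\label{prop:divisor}
If $M$ has a facet of codimension one, then $M$ is linear. If moreover $M$ is a manifold, it is standard.
\end{prop}

\begin{proof}
We may assume that the action is effective. The equivariant Thom class $\tau\in\Lambda$ of $F$ vanishes at the fixed points outside $F$. At the fixed points in $F$ it has a constant height $y_0>0$. Hence $\tau=d(x+b)$ with $d>0$, and all the fixed points outside $F$ have moment $b$. So the only critical components are $F$ and the maximum $F'$.

Let $Z$ be a regular level and let $\Gamma\subset T$ be the circle generated by $\xi$. The space $Z$ is the normal sphere bundle of $F$, so $Z/\Gamma=F$. It is also the normal sphere bundle of $F'$. Thus $H^*(F)=H^*_\Gamma(Z)$ is the quotient of $H^*(F')\otimes H^*(B\Gamma)$ by an Euler class of degree $2\lambda(F')\geq4$. We get $1=b_2(F')+1$. Therefore $F'$ is a point, $F$ has the Betti numbers of $\PP^{n-1}$, and $M$ has those of $\PP^n$.

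Let $v_1,\ldots,v_n$ be the weights at $F'$. They have negative height. Put
\[
\eps_0:=\tau,\qquad \eps_i:=v_i-\frac{y(v_i)}{y_0}\,\tau\quad(1\leq i\leq n).
\]
These classes have positive coefficients on $x$. Consider the isomorphism
\[
H^*_{T/\Gamma}(F)\longrightarrow H^*_T(Z)=S/(v_1\cdots v_n).
\]
For $i\geq1$, the class $\eps_i|_F$ has height zero, so it lies in the left hand side, and it is sent to $v_i$. As $c_1^T(N)$ vanishes on $Z$, the class $c^T(TF)$ is sent to $c^T(TM)|_Z=\prod(1+v_i)$. Hence, on $F$, we have $\eps_1\cdots\eps_n=0$ and $c^T(TF)=\prod_{i\geq1}(1+\eps_i)$. It follows that $\eps_0\cdots\eps_n$ and $c^T(TM)-\prod_{i\geq0}(1+\eps_i)$ vanish on $F$ and on $F'$. So they vanish, and $M$ is linear.

If $M$ is a manifold, $\Gamma$ acts on $N$ with weight one, hence freely on $Z$. So $y(v_i)=-y_0$, and every $\eps_i$ has coefficient $d$ on $x$. Moreover, $M$ is obtained from a ball in $\CC^n$ by collapsing the Hopf circles of its boundary. Thus $(M,F)$ is homeomorphic to $(\PP^n,\PP^{n-1})$, and $d=1$.
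\end{proof}

In particular, a manifold with $n=r\geq2$ and $b_2=1$ is standard, in agreement with \cite{Del}.

\subsection{Systems of weights}

We write a finite multiset in a real vector space $V$ as an element $\sum e^v$ of the group ring $\ZZ[V]$. Divisibility, mass and boxes in this ring are defined in Section \ref{sec:appendix}.

\begin{defi}
Let $\eps_0,\ldots,\eps_m$ be linearly independent in $V$, with $m\geq1$. A \emph{system of rank $c$} consists of multisets $W_i$ of $c$ elements in $V/\RR\eps_i$, for $0\leq i\leq m$, such that $W_i$ and $W_k$ have the same image in $V/(\RR\eps_i+\RR\eps_k)$. An element of $\ZZ[V]$ \emph{represents} the system if its image modulo $\eps_i$ is $W_i$ for every $i$. The system is \emph{split} if it is represented by some $e^{\rho_1}+\cdots+e^{\rho_c}$. It is \emph{of Euler type} if $c=m\geq2$ and it is represented by
\begin{equation}\label{eq:euler}
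\sum_{i=0}^m e^{\rho+\theta_i\eps_i}-e^\rho,\qquad\rho\in V,\quad\theta_i\in\RR\setminus\{0\}.
\end{equation}
\end{defi}

\begin{rem}\label{rem:euler}
\leavevmode
\begin{enumerate}
\item A system cannot be of both types. Indeed, the difference of the two representatives would be nonzero, divisible by $\eps_0,\ldots,\eps_m$, and of mass at most $m+1<2^m$. This contradicts Lemma \ref{lem:box}.
\item If $m=2$, we may replace $(\rho,\theta_i)$ by $(\rho+\sum\theta_k\eps_k,-\theta_i)$. This adds $e^\rho\prod(1-e^{\theta_i\eps_i})$ to \eqref{eq:euler}, so it does not change the system.
\end{enumerate}
\end{rem}

The next lemma is a counterpart, for weights alone, of the classification by T.~Kaneyama \cite{Kan} of the toric vector bundles of rank at most $m$ on $\PP^m$. We cannot use that classification, because our bundles are not holomorphic.

\begin{lem}\label{lem:system}
A system of rank $c\leq m$ is split or of Euler type.
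\end{lem}

\begin{proof}
We argue by induction on $m$. For $m=1$, the lemma says that two coplanar lines with different directions meet.

Let $m\geq2$. Choose a linear form $\varphi$ with $\varphi(\eps_0)=1$ and $\varphi(\eps_i)=0$ for $i\geq1$. Sorting the elements of $W_1,\ldots,W_m$ by the value of $\varphi$, we get systems for $\eps_1,\ldots,\eps_m$, which we call slices. Their ranks add up to $c$. If there is only one slice, the lift of $W_0$ to the corresponding level of $\varphi$ represents the system, which is split.

Otherwise, each slice has rank at most $m-1$, and the induction hypothesis gives a representative of it, supported in its level of $\varphi$. Let $R$ be the sum of these representatives, and denote by a bar the image modulo $\eps_0$. Then $E:=W_0-\overline R$ is divisible by $\overline\eps_1,\ldots,\overline\eps_m$.

Suppose that all the slices are split. If $E=0$, the system is split. If not, Lemma \ref{lem:box} gives $2^{m-1}\leq c$. So $c=m=2$ and $R=e^\sigma+e^{\sigma'}$, and $E$ is a box. That is, $E$ is the image of $-e^\sigma(1-e^{u_1})(1-e^{u_2})$, where $u_i$ is a nonzero multiple of $\eps_i$, and $\sigma'\equiv\sigma+u_1+u_2$ modulo $\eps_0$. The system is then represented by
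\[
e^{\sigma'}+e^{\sigma+u_1}+e^{\sigma+u_2}-e^{\sigma+u_1+u_2}.
\]
As $\varphi(\sigma)\neq\varphi(\sigma')$, it is of Euler type.

Suppose now that a slice is of Euler type. Then $c=m\geq3$, the only other slice has rank one, and
\[
R=\sum_{i=1}^me^{\rho+\theta_i\eps_i}-e^\rho+e^\sigma.
\]
The mass of $E$ is at most $m+1$. If $E\neq0$, Lemma \ref{lem:box} shows that $m=3$ and that $E$ is the image of $e^\rho\prod_{i=1}^3(1-e^{\theta_i\eps_i})$. In that case we change the representative of the slice as in Remark \ref{rem:euler}(2), and $E$ becomes zero. So we may assume that $\overline R=W_0$. Since $W_0$ has no negative coefficient, $\overline\sigma=\overline\rho$. Thus $\sigma=\rho+\theta_0\eps_0$, and $\theta_0\neq0$ because the two slices are distinct.
\end{proof}

Let now $F$ be a linear facet of $M$, with classes $\eps_i=d_i(x+a_i)$ for $0\leq i\leq j$. Put $m:=r-1$ and number the $a_i$ so that $a_0,\ldots,a_m$ are affinely independent. Restriction to a fixed point over $a_i$ identifies $\Lambda/\RR\eps_i$ with $\ft^*$. Let $W_i$ be the multiset of the weights of $N$ at this point.

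\begin{cor}\label{cor:normal}
Suppose that $c\leq r-1$. Then one of the following holds.
\begin{enumerate}
\item We have $c^T(N)=\prod_{k=1}^c(1+\rho_k)$ with $\rho_k\in\Lambda$. We say that $N$ is \emph{split}.
\item We have $c=r-1\geq2$, and $(W_0,\ldots,W_m)$ is a system of Euler type. We say that $F$ is \emph{of Euler type}.
\end{enumerate}
\end{cor}

\begin{proof}
The class $c^T(N)$ is a polynomial in $x$ over $S$, of degree at most $c$. Its values at $x=-a_i$ and $x=-a_k$ agree modulo $a_i-a_k$. By unique factorization, the $W_i$ form a system, and Lemma \ref{lem:system} applies. If the system is represented by $\sum e^{\rho_k}$, then $c^T(N)$ and $\prod(1+\rho_k)$ are polynomials in $x$ of degree at most $m$ which agree at $m+1$ points. So they are equal.
\end{proof}

\section{Facets with split normal bundle}\label{sec:split}

This section contains the main step of the induction.

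\begin{prop}\label{prop:split}
Suppose that $n\leq2r-2$. Let $F$ be a linear facet of codimension $c\geq2$ whose normal bundle is split. Then $M$ is linear. If moreover $M$ is a manifold and $F$ is standard, then $M$ is standard.
\end{prop}

We take the action to be effective. The hypotheses give $c\leq r-1\leq j$, hence $r\geq3$. Moreover, $c=r-1$ implies $j=r-1$. We view the classes $\eps_0,\ldots,\eps_j$ and $\rho_1,\ldots,\rho_c$ of $F$ as classes on $M$. In the completion of $H^*_T(M)$, we put
\[
\delta:=\ch^T(TM)+1-\sum_{i=0}^je^{\eps_i}-\sum_{k=1}^ce^{\rho_k}.
\]
This class vanishes on $F$. We show by induction on the critical levels that it vanishes on every critical component. So we fix a critical component $C\neq F$, and we assume that $\delta$ vanishes on all the components strictly below $C$.

\subsection{The weights at a fixed point}

Let $q\in C$ be a fixed point of $T$. Denote by $W$ the multiset of the $n$ weights at $q$. Let $v_1,\ldots,v_\lambda$ be those of negative height, let $U$ be their span, and put $s:=\dim U$. By Lemma \ref{lem:facet}, we have $\lambda\geq2$. Put
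\[
\alpha_i:=\eps_i(q)=d_i(a_i-\mu(q)),\qquad\beta_k:=\rho_k(q),
\]
and let $A$ and $B$ be the multisets of the $\alpha_i$ and of the $\beta_k$. The $\alpha_i$ have negative height and they span $\ft^*$. The restriction of $\delta$ to $q$ is
\[
D:=W+e^0-A-B\in\ZZ[\ft^*].
\]

\begin{lem}\label{lem:divides}
The product $v_1\cdots v_\lambda$ divides both $D$ and $\beta_1\cdots\beta_c$.
\end{lem}

\begin{proof}
For $D$, this is Theorem \ref{thm:kirwan}(3). Let $C'\neq F$ be a component strictly below $C$. As $\delta|_{C'}=0$, we have $\prod\eps_i\prod\rho_k=c^T_{n+1}(TM)=0$ on $C'$. The class $\eps_i$ is nonzero at every fixed point of $C'$, so it is not a zero divisor in $H^*_T(C')$. Hence $\prod\rho_k$ vanishes on $C'$. If $\tau$ denotes the Thom class of $F$, then $\prod\rho_k-\tau$ vanishes on all the components strictly below $C$, including $F$. We apply Theorem \ref{thm:kirwan}(3) to this class.
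\end{proof}

For a coset $\kappa\in\ft^*/U$, we denote by $D_\kappa$, $W_\kappa$, $A_\kappa$ and $B_\kappa$ the parts supported in $\kappa$. Cardinalities are counted with multiplicity. We call $\kappa$ \emph{occupied} if $\kappa\neq U$ and $A_\kappa$ is not empty. Since $A$ spans $\ft^*$, there are at least $r-s$ occupied cosets.

\begin{lem}\label{lem:coset}
Let $\kappa$ be occupied. Then $D_\kappa\neq0$ and $|B_\kappa|\geq1$. If $\lambda\geq3$, then $|B_\kappa|\geq2$. If $\lambda\geq4$, then $|B_\kappa|\geq s+1$.
\end{lem}

\begin{proof}
The height $y$ is nonnegative on $W_\kappa$ and negative on $A_\kappa$. So the terms of $A_\kappa$ do not cancel, and $D_\kappa\neq0$. By Lemma \ref{lem:moments}, every polynomial function $f$ of degree less than $\lambda$ satisfies
\begin{equation}\label{eq:moments}
\sum_{W_\kappa}f=\sum_{A_\kappa}f+\sum_{B_\kappa}f.
\end{equation}
With $f=y$, we get $\sum_{B_\kappa}y>\sum_{W_\kappa}y\geq0$, so $B_\kappa$ is not empty. If it has a single element $\beta$, this inequality gives $y(\beta)^2>\sum_{W_\kappa}y^2$. For $\lambda\geq3$, this contradicts \eqref{eq:moments} with $f=y^2$.

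Suppose that $\lambda\geq4$, and let $\varphi$ be an affine function which vanishes on $B_\kappa$. Taking $f=y\varphi^2$, we see that $\varphi$ vanishes on $A_\kappa$. Taking then $f=\varphi^2$, we see that it vanishes on $W_\kappa$. So the support of $D_\kappa$ lies in the affine span of $B_\kappa$. As $D_\kappa$ is nonzero and divisible by each $v_i$, the affine span of its support has dimension $s$.
\end{proof}

\begin{lem}\label{lem:pointwise}
We have $D=0$.
\end{lem}

\begin{proof}
If no $\beta_k$ is zero, Lemma \ref{lem:divides} shows that at least $\lambda$ of them lie in $U$. Then $c\geq\lambda+(r-s)\geq r$ by Lemma \ref{lem:coset}, which is false. So we may assume that $\beta_1=0$. In particular, the mass of $D$ is at most $n\leq2r-2$.

\emph{Step 1: the case $s=r$.} Suppose that $D\neq0$. Lemma \ref{lem:box} gives $2^{r-1}\leq n\leq 2r-2$. Hence $r=3$, $n=4$, and $D$ is a box whose positive vertices are the four weights at $q$. Its edges are parallel to three independent weights of negative height, say $v_1,v_2,v_3$. A box with these edges and with positive vertices $v_1,v_2,v_3$ has $v_1+v_2+v_3$ as its last positive vertex. So $\lambda=4$. But the lowest term of this box has degree three, which contradicts Lemma \ref{lem:divides}. Thus $D=0$.

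It remains to show that $s<r$ is impossible.

\emph{Step 2: reduction to $\lambda=s=2$.} Suppose that $s<r$. We count $\beta_1$ and the elements of $B$ in the occupied cosets. Lemma \ref{lem:coset} gives
\[
c\geq
\begin{cases}
1+(r-s)&\mbox{if }\lambda=2,\\
1+2(r-s)&\mbox{if }\lambda=3,\\
1+(s+1)(r-s)&\mbox{if }\lambda\geq4.
\end{cases}
\]
As $c\leq r-1$ and $s\leq\lambda$, this forces $\lambda=s\in\{2,3\}$, $c=r-1$ and $|B_U|=1$. Hence $j=r-1$, and $A$ is a basis of $\ft^*$.

The coefficients of $D_U$ add up to zero, so $|A_U|=|W_U|\geq s$. Therefore $A_U$ is a basis of $U$ and $W_U=\{v_1,\ldots,v_s\}$. The other $\alpha_i$ lie in $r-s$ distinct cosets. For each of these, Lemma \ref{lem:box} gives $1+|B_\kappa|\geq2^{s-1}$. If $s=3$, we get $c\geq1+3(r-3)\geq r$, which is false. So $\lambda=s=2$, and each occupied coset contains exactly one element of $B$.

\emph{Step 3: the case $\lambda=s=2$.} Say that $A_U=\{\alpha_0,\alpha_1\}$. The sum
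\[
D_U=e^{v_1}+e^{v_2}-e^{\alpha_0}-e^{\alpha_1}
\]
is divisible by $v_1$ and by $v_2$. So we may assume that $v_1\in\RR_{>0}\alpha_0$ and $v_2\in\RR_{>0}\alpha_1$. For $i\geq2$, the part of $D$ in the coset of $\alpha_i$ has mass two, so it is a box. That is, there are nonzero real numbers $g_i$ and $g'_i$ such that this coset contains the element $\alpha_i-g_i\alpha_0-g'_i\alpha_1$ of $B$ and the two weights
\[
\alpha_i-g_i\alpha_0,\qquad\alpha_i-g'_i\alpha_1.
\]
These weights have nonnegative height, so $g_i>0$. We have now listed all the elements of $W$ and of $B$.

Let $V$ be the plane spanned by $\alpha_0$ and $\alpha_2$. Let $Z$ be the component through $q$ of the fixed set of the subtorus annihilated by $V$. Its weights at $q$ are $v_1$ and $\alpha_2-g_2\alpha_0$. So $\mu(Z)$ is a polygon in $\mu(q)+V$, and the vector $\alpha_2$ points from the vertex $\mu(q)$ into the interior of this polygon.

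Let $q'$ be a fixed point of $Z$ of minimal height. It is strictly below $q$. If $q'\notin F$, the induction hypothesis shows that $\eps_0(q')=d_0(a_0-\mu(q'))$ is a weight at $q'$. This weight lies in $V$ and has negative height, which is impossible. So $q'\in F$. The only $a_i$ in $\mu(q)+V$ are $a_0$ and $a_2$. Hence $Z$ contains the preimage of the edge $[a_0,a_2]$ of the simplex $\mu(F)$.

The weights of $M$ over $a_2$ are the $d_i(a_i-a_2)$ with $i\neq2$, and the restrictions of the $\rho_k$. The latter are congruent to the $\beta_k$ modulo $\alpha_2$. As $\beta_1=0$ is the only element of $B$ in $V$, the weights of $Z$ over $a_2$ are a multiple of $a_0-a_2$ and a multiple of $\alpha_2$. So the line $a_2+\RR\alpha_2=\mu(q)+\RR\alpha_2$ supports the polygon $\mu(Z)$. We saw that this line meets its interior, which is a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:split}}

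We first finish the induction. Let $Y\subset C$ be a component of $M^T$, and let $q\in Y$. By Lemma \ref{lem:pointwise}, all the $\alpha_i$ are weights at $q$. Hence
\begin{equation}\label{eq:index}
\lambda(C)\geq j+1,
\end{equation}
and $v_1,\ldots,v_\lambda$ span $\ft^*$. The same lemma shows that $\delta|_Y=\sum_ve^v\delta_v$, where $\delta_v\in H^*(Y)$ and $v$ takes at most $n+1$ values.

Suppose that $\delta|_Y\neq0$. This class is a multiple of the Euler class of $\nu_C^-$, whose part of degree zero in $H^*(Y)$ is $v_1\cdots v_\lambda$. So the nonzero part of $\delta|_Y$ of lowest degree in $H^*(Y)$ is divisible by $v_1\cdots v_\lambda$. Applying a suitable linear form on $H^*(Y)$, we get a nonzero element of $\RR[\ft^*]$ which is divisible by $r$ independent vectors and has at most $n+1\leq2r-1<2^r$ terms. This contradicts Lemma \ref{lem:box}. Thus $\delta|_C=0$, and the induction is complete.

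We now have $\delta=0$ on $M$, that is,
\[
c^T(TM)=\prod_i(1+\eps_i)\prod_k(1+\rho_k)\quad\mbox{and}\quad\prod_i\eps_i\prod_k\rho_k=0.
\]
By \eqref{eq:index}, the Betti numbers of $M$ and $F$ agree up to degree $2j$. As $2j\geq n$, Poincar\'e duality shows that $M$ has the Betti numbers of $\PP^n$.

Let $d'_k$ be the coefficient of $x$ in $\rho_k$. The proof of Lemma \ref{lem:divides} now gives $\tau=\prod\rho_k$, so
\begin{equation}\label{eq:volume}
\int_F\omega^j=d'_1\cdots d'_c\int_M\omega^n.
\end{equation}
Hence $d'_k\neq0$, and we can write $\rho_k=d'_k(x+b_k)$. By Remark \ref{rem:linear}(1), the relation above is a presentation of $H^*_T(M)$, and $b_k\in P$. The vector $d'_k(b_k-a_0)$ is a weight of $N$, so it has positive height. Therefore $d'_k>0$, and $M$ is linear.

Suppose finally that $M$ is a manifold and that $F$ is standard. By \eqref{eq:index}, the pair $(M,F)$ is $(2j+1)$-connected. So $M$ is simply connected and, by duality, it has the integral homology groups of $\PP^n$. The $d'_k$ are rational by Remark \ref{rem:linear}(3). As $c(N)=\prod(1+d'_k\omega)$ is integral and $c\leq j$, their elementary symmetric functions are integers. So the $d'_k$ are positive integers. The left hand side of \eqref{eq:volume} is $1$, hence $d'_k=1$ and $\int_M\omega^n=1$. Thus $M$ is standard.\qed

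\section{Facets of Euler type}\label{sec:euler}

In this section, $M$ is a manifold with $n=2m$ and $r=m+1$, where $m\geq2$.

A \emph{cross-polytope} is the convex hull of the points $o\pm u_i$, where $u_0,\ldots,u_m$ are linearly independent. A \emph{hypersimplex} will mean the convex hull of the sums of two distinct points among $m+2$ affinely independent ones. These are the moment polytopes of $Q^{2m}$ and $\Gr(2,m+2)$. They have $2m$ edges at each vertex, and for $m=2$ both are octahedra.

\begin{defi}
We say that $M$ is \emph{modelled} on one of these polytopes if this polytope is $P$, and if the weights over each vertex $a$ are the vectors $a'-a$, where $a'$ runs over the vertices adjacent to $a$.
\end{defi}

Every facet of dimension $m$ is standard, by Proposition \ref{prop:divisor} applied to this facet. Let $F$ be a facet of Euler type. Its image is a simplex with vertices $a_0,\ldots,a_m$. Write $\rho=dx+\chi$ in \eqref{eq:euler}. Then the weights of $M$ over $a_k$ are
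\begin{equation}\label{eq:weights}
a_i-a_k\quad\mbox{and}\quad\chi-da_k+\theta_i(a_i-a_k)\qquad(i\neq k).
\end{equation}
Note that the $m$ normal weights have the same height.

\begin{prop}\label{prop:euler}
The numbers $\theta_i$ all have the same sign.
\begin{enumerate}
\item If they are negative, then $\theta_i=-1$, $d=2$, and $M$ is modelled on the cross-polytope with vertices $a_i$ and $\chi-a_i$.
\item If they are positive, then $\theta_i=1$, $d=-1$, and $M$ is modelled on the hypersimplex with vertices $a_i$ and $\chi+a_i+a_k$, where $i\neq k$.
\end{enumerate}
\end{prop}

\begin{proof}
In a standard space, the normal weights of a facet form a split system. So $M$ is not standard, by Remark \ref{rem:euler}(1). By Corollary \ref{cor:normal} and Proposition \ref{prop:split}, all the facets of dimension $m$ are therefore of Euler type.

Let $R_i$ be the face of $\mu(F)$ opposite to $a_i$, and let $F_i$ be the other facet whose image contains $R_i$. Fix $k\neq i$, and work modulo the directions of $R_i$. The images $a$ of $a_i-a_k$ and $b$ of $\chi-da_k$ are independent. The nonzero images of the weights \eqref{eq:weights} are $a$ and $b+\theta_ia$, once each, and $b$, which occurs $m-1$ times. The facet $F_i$ corresponds to the extremal ray, other than that of $a$, of the cone that they generate. So there are two cases.
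\begin{itemize}
\item If $\theta_i>0$, then $\dim F_i=2m-2$. The preimage of $R_i$ is a facet of Euler type of $F_i$, with the data $d$, $\chi$ and $(\theta_k)_{k\neq i}$.
\item If $\theta_i<0$, then $\dim F_i=m$, so $F_i$ is standard. Its last vertex $b_i$ satisfies $b_i-a_k=\chi-da_k+\theta_i(a_i-a_k)$ for all $k\neq i$. As $m\geq2$, we get
\begin{equation}\label{eq:apex}
d+\theta_i=1,\qquad b_i=\chi+\theta_ia_i.
\end{equation}
\end{itemize}

Suppose that $\theta_1<0<\theta_0$. The weight $v:=\chi-da_1+\theta_0(a_0-a_1)$ over $a_1$ is proportional to no other weight there. So it is tangent to an invariant sphere, whose image ends at $a_1+\ell v$, where $\ell$ is the area of the sphere. As $\ell$ is a positive integer, $a_1+v\in P$. But \eqref{eq:apex} gives $a_1+v=b_1+\theta_0(a_0-a_1)$. The hyperplane of $\mu(F_1)$ contains $b_1$ and $a_0$, so it strictly separates this point from $a_1$. This is absurd, so the signs agree.

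(1) Suppose that all the $\theta_i$ are negative. Over $a_0$, the weights $a_1-a_0$ and $b_2-a_0$ are normal to $F_1$. As $F_1$ is of Euler type, $a_1$ and $b_2$ have the same height above $F_1$. Now $b_2-b_1=(d-1)(a_1-a_2)$ by \eqref{eq:apex}, and $b_1,a_2\in\mu(F_1)$. Hence $d=2$, $\theta_i=-1$ and $b_i=\chi-a_i$. So the weights over $a_k$ are the $a_i-a_k$ and the $b_i-a_k$, for $i\neq k$. Their sum is $m(\chi-2a_k)$.

The facet $F_i$ also has negative data. For $m\geq3$, this holds because its neighbour $F$ has dimension $m\neq2m-2$. For $m=2$, we can arrange it by Remark \ref{rem:euler}(2). The sum of the weights over a common vertex shows that $F_i$ has the same vector $\chi$ as $F$. So we can repeat the argument from facet to facet, exchanging one $a_i$ with $b_i$ at each step. Any two facets of $P$ are joined by a chain of adjacent ones, and (1) follows.

(2) Suppose that all the $\theta_i$ are positive. We argue by induction on $m$. For $m=2$, Remark \ref{rem:euler}(2) turns the statement into (1).

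Let $m\geq3$. The induction hypothesis applies to each $F_l$. It gives $\theta_i=1$ and $d=-1$. Let $H$ be the hypersimplex built on the points $-\chi/2$ and $a_i+\chi/2$. These points are affinely independent, because $\chi+a_0$ has positive height. By induction, $F_l$ is modelled on the facet of $H$ whose vertices do not involve the index $l$. An edge of $H$ involves at most three of the $m+1\geq4$ indices, so it lies in some $\mu(F_l)$. Hence each vertex of $H$ is a vertex of $P$, and its $2m$ edge vectors are weights over it. As $n=2m$, there is no other weight. So $P$ and $H$ have the same tangent cones at these vertices, and $P=H$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:orbifold}}

Suppose that $n<2r-2$. As $r\leq n$, we have $r\geq3$. We show by induction on $r$ that $M$ is linear, and that it is standard if it is a manifold.

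Choose a facet $F$. If $c=1$, we apply Proposition \ref{prop:divisor}. If $c\geq2$, then $j<2(r-1)-2$. By Lemma \ref{lem:facet} and the induction hypothesis, $F$ is linear, and it is standard if $M$ is a manifold. We have $c\leq n-(r-1)<r-1$, so $N$ is split by Corollary \ref{cor:normal}. We conclude by Proposition \ref{prop:split}.

The classes $\eps_i$ of $M$ are rational by Remark \ref{rem:linear}. So the $d_i$ are proportional to positive integers $w_i$. Taking for $z$ a suitable multiple of $x$, we get Theorem \ref{thm:orbifold}.

Suppose that $M$ is standard. The class $[\omega]$ defines a map $M\to\PP^n$, which is a homotopy equivalence by Whitehead's theorem. Translate $\mu$ so that $a_0=0$. Then the $a_i$ lie in the weight lattice and $x$ is an integral class. By the Leray--Hirsch theorem, $H^*_T(M,\ZZ)$ is free over $H^*(BT,\ZZ)$ with basis $1,x,\ldots,x^n$. So the formulas $\prod(x+a_i)=0$ and $c^T(TM)=\prod(1+x+a_i)$ hold over $\ZZ$. They are those of the linear action on $\PP^n$ with weights $a_0,\ldots,a_n$.\qed

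\subsection{Proof of Theorem \ref{thm:equality}}

For $m=1$, the manifold $M$ is standard by Proposition \ref{prop:divisor}. Let $m\geq2$, and suppose that $M$ is not standard. We first show, by induction on $m$, that $M$ is modelled on a cross-polytope or a hypersimplex.

Every facet satisfies $2\leq c\leq m$, by Proposition \ref{prop:divisor}. If some facet is standard, its normal bundle is not split, by Proposition \ref{prop:split}. So this facet is of Euler type, and Proposition \ref{prop:euler} proves the claim. A facet with $c=m$ is standard, and so is a facet with $c\geq3$, by the previous subsection. The only case left is that $m\geq3$ and all the facets are non-standard of dimension $2m-2$.

In this case, the induction hypothesis applies to each facet. So $P$ has a face of codimension two which is a simplex, and whose preimage has dimension $m-1$. At a fixed point of this preimage, the tangent spaces of the two facets that contain it meet in dimension $m-1$. Hence $2(2m-2)-(m-1)\leq2m$, that is, $m=3$. Then all the facets of $P$ are octahedra. A vertex figure of $P$ is a $3$-dimensional polytope with at most $n=6$ vertices, whose faces are all quadrilaterals. By Euler's formula it has at most four faces. So it is a tetrahedron, which is absurd. This proves the claim.

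The preimage of each vertex is thus a single point, and its weights are pairwise independent and tangent to the spheres over the edges. There is no other fixed point. Indeed, take a lowest other one for a generic $\xi$. It has a weight $v$ with $\langle v,\xi\rangle<0$. The component through it of the fixed set of the subtorus annihilated by $v$ contains a lower fixed point, which lies over a vertex. So this component is the sphere over an edge, a contradiction.

Hence $M$ has the fixed points, the weights and the invariant spheres of $Q^{2m}$ or $\Gr(2,m+2)$. As the action is effective, the weights at a fixed point generate the weight lattice. This identifies $T$ with the torus of the model, and the weights with roots in a root lattice of type $D$ or $A$. In particular, they are primitive.

We finish with the usual argument of \cite{GKM} and \cite{TW}. The ring $H^*_T(M,\ZZ)$ injects in the ring of the tuples $(f_p)_{p\in M^T}$ in $H^*(BT,\ZZ)$ such that $f_p-f_{p'}$ is divisible by the weight of each edge $[p,p']$. The weights at a point are pairwise non-associated prime elements. So the lowest nonzero entry of such a tuple is a multiple of the Euler class of the negative normal space. By Morse theory, we can remove this entry by subtracting a class on $M$ which vanishes at the lower points. Thus the injection is onto. The same description holds for the model, and the Chern classes correspond because the weights do.\qed

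\subsection{Proof of Corollary \ref{cor:contact}}

Let $\eta$ be the contact form. In the Lie algebra of the torus, choose a generator $\zeta$ of a circle so close to the Reeb field that $\eta(\zeta)>0$. Then $\zeta$ is the Reeb field of $\eta/\eta(\zeta)$. The quotient $M$ of $Y$ by this circle is a Hamiltonian space of dimension $n$ and of rank greater than $n/2+1$. The Euler class of $Y\to M$ is a nonzero multiple of $[\omega]$. The Gysin sequence gives $b_2(M)=1$. By Theorem \ref{thm:orbifold}, we have $H^*(M)=\RR[\omega]/(\omega^{n+1})$. The Gysin sequence now shows that $Y$ is a rational homology sphere.\qed

\section{Appendix: exponential sums}\label{sec:appendix}

Let $V$ be a real vector space of finite dimension. We write an element of the group algebra $\RR[V]$ as $D=\sum D(v)e^v$. Expanding the exponentials embeds $\RR[V]$ in the completion $\widehat{\Sym}(V)$, and divisibility is understood in this ring. Thus a vector $v\neq0$ divides $D$ if and only if the image of $D$ in $\RR[V/\RR v]$ is zero. In this case, the sum of the positive coefficients of $D$ is the opposite of the sum of the negative ones. We call it the \emph{mass} of $D$.

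Given independent vectors $v_1,\ldots,v_s$, a \emph{box} is a nonzero scalar multiple of
\[
e^u\prod_{i=1}^s(1-e^{u_i}),\qquad u\in V,\quad u_i\in\RR v_i\setminus\{0\}.
\]
Its \emph{vertices} are the points of its support. The first lemma is familiar in discrete tomography.

\begin{lem}\label{lem:box}
Let $D\in\RR[V]$ be nonzero and divisible by each of the independent vectors $v_1,\ldots,v_s$. Then $D$ has at least $2^s$ terms, with equality only for a box. If $s\geq1$ and $D\in\ZZ[V]$, the mass of $D$ is at least $2^{s-1}$, with equality only for a box with coefficients $\pm1$.
\end{lem}

\begin{proof}
We argue by induction on $s$, the case $s=0$ being clear. Choose a linear form which vanishes on $v_1,\ldots,v_{s-1}$ but not on $v_s$, and cut $D$ into slices according to its values. Each slice is divisible by $v_1,\ldots,v_{s-1}$. As $v_s$ divides $D$, there are at least two nonzero slices. If there are exactly two, one is the opposite of a translate of the other along $v_s$. This proves the first assertion. For the second, note that the mass is $\frac12\sum|D(v)|$.
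\end{proof}

\begin{lem}\label{lem:moments}
Let $D\in\RR[V]$ be divisible by a product $v_1\cdots v_\lambda$ of nonzero vectors, and let $U$ be their span. For each coset $\kappa\in V/U$, the part $D_\kappa$ of $D$ supported in $\kappa$ is divisible by $v_1\cdots v_\lambda$. Moreover, $\sum_{v\in\kappa}D(v)f(v)=0$ for every polynomial function $f$ of degree less than $\lambda$.
\end{lem}

\begin{proof}
Choose a complement $U'$ of $U$, and write $D=\sum_{u\in U'}e^uG_u$ with $G_u\in\RR[U]$. Finitely many distinct exponentials $e^u$ are linearly independent over $\RR$. So they remain independent as power series with coefficients in the $\RR$-algebra $\widehat{\Sym}(U)/(v_1\cdots v_\lambda)$. Therefore each $G_u$ is divisible by $v_1\cdots v_\lambda$, and so is each $D_\kappa$. In particular, the homogeneous part $\sum_{v\in\kappa}D(v)v^k/k!$ of $D_\kappa$ vanishes for $k<\lambda$. This is the second assertion.
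\end{proof}

\end{document}
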